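\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,enumerate}

\title{The components of Alexeev and Brion's moduli scheme: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ms}{\mathrm M_\Gamma}
\newcommand{\tg}{\mathrm T_{X_0}}
\newcommand{\cT}{\mathcal T}
\newcommand{\pair}[2]{\langle #1^\vee,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
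\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Bravi and Van Steirteghem proved that the reduced irreducible components of the
moduli scheme $\ms$ of affine spherical varieties are affine spaces when the
weight monoid $\Gamma$ is free. We give a short proof from highest weight theory,
which needs no list of spherical roots, no classification of root systems and no
theorem of Knop. The conclusion holds for every finitely generated monoid of
dominant weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\kk$
of characteristic $0$. An irreducible affine $G$-variety $X$ is
\textbf{multiplicity-free} if, as a $G$-module, $\kk[X]$ has the form
\[V(\Gamma)=\bigoplus_{\lambda\in\Gamma}V(\lambda)\]
for a set $\Gamma$ of dominant weights. This set is a finitely generated monoid,
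the \textbf{weight monoid} of $X$. The variety $X$ is normal, and is then called
\textbf{spherical}, exactly when $\Gamma$ is \textbf{normal}, meaning that
$\Gamma=\Z\Gamma\cap\Q_{\ge0}\Gamma$. Free monoids are normal. The
\textbf{root monoid} $\mathscr M_X$ is generated by the weights $\lambda+\mu-\nu$
for which $V(\nu)$ lies in the span of $V(\lambda)\cdot V(\mu)$.

Alexeev and Brion \cite{AB} constructed an affine scheme $\ms$ of finite type
whose points are the multiplications on $V(\Gamma)$ that arise in this way. A
maximal torus $T$ of $G$ acts on it, with one orbit for each isomorphism class of
varieties and with a unique fixed point $X_0$. Brion \cite{Br13} conjectured that
its irreducible components are affine spaces. After special cases had been
settled in \cite{Ja,BCF,PVS1,PVS2}, Bravi and Van Steirteghem proved this, for the
reduced scheme structure, for all free monoids \cite[Theorem~1.2]{BVS}. Avdeev
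and Cupit-Foutou \cite{ACF1} proved it for all normal monoids.

Both proofs first determine the weights of the tangent space $\tg\ms$, through a
long analysis that ends in a list of spherical roots for each Dynkin type. Both
then invoke Knop's theorem \cite[Theorem~1.3]{Kn} that the saturation of
$\mathscr M_X$ is free. The proof in \cite{BVS} also relies on the combinatorial
theory of spherical varieties and on the finiteness theorem of \cite{AB}. We
prove the following without any of these ingredients.

\begin{theorem}[Theorems~\ref{thm:weights} and~\ref{thm:coord},
Corollary~\ref{cor:main}]\label{thm:A}
Let $\Gamma$ be a normal monoid of dominant weights, for example a free one. The
$T$-module $\tg\ms$ is multiplicity-free, and $(\ms)_{\mathrm{red}}$ is
$T$-equivariantly isomorphic to a union of coordinate subspaces of it. In
particular, every irreducible component of $(\ms)_{\mathrm{red}}$ is an affine
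space.
\end{theorem}

The last assertion extends to all finitely generated monoids
(Corollary~\ref{cor:all}). We have not found this extension in the literature.

The idea is to control the angles between the tangent weights instead of listing
them. A tangent vector of degree $\sigma$ leaves undeformed the subalgebra
belonging to any facet of $\Q_{\ge0}\Gamma$ whose equation is positive on
$\sigma$. This places the tangent vector in a quotient of a single simple module.
There, the Levi subalgebra of the facet shows that two tangent weights can form
an acute angle only if they are roots $\alpha$ and $\alpha+\beta$ of an
$\mathfrak{sl}(3)$ (Section~\ref{sec:weights}). Two commutators show that no point
of $\ms$ involves both of these (Section~\ref{sec:components}). The weights
involved in a point are therefore linearly independent, and its orbit is dense in
a coordinate subspace.

Several ideas come from earlier work. Representing tangent vectors by normal
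vectors at a point of the open orbit goes back to \cite{AB}, and applying simple
root operators to these vectors to \cite{Ja,BCF}. Proposition~\ref{prop:facet} is
a version, valid for every facet, of one direction of the extension criterion of
\cite[\S2]{PVS2}; conditions attached to facets are also central to
\cite{BVS,ACF1}. Using the tangent space to reprove uniqueness and finiteness is
due to \cite{ACF1}, and obtaining linear independence of spherical roots from
their angles is due to Brion \cite{Br90}.

Section~\ref{sec:integrate} is a complement, which is not used for
Theorem~\ref{thm:A}. There we also recover the remaining part of the description
of the tangent space in \cite[Theorem~1.3]{BVS}, by reducing it to Jansou's
theorem on monoids with one generator.

\subsection*{Notation}
All monoids are finitely generated. We fix a Borel subgroup $B=TU$, with opposite
$B^-$, and write $\fg,\fb,\fb^-,\ft,\fn$ for the Lie algebras of $G,B,B^-,T,U$.
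The set of simple roots is $S$, and $\supp\gamma$ is the set of simple roots
occurring in $\gamma\in\N S$. A root $\beta$ has coroot $\beta^\vee\in\ft$ and
root operator $X_\beta$; we put $X_\beta=0$ if $\beta\neq0$ is not a root. We fix
a scalar product $(\ ,\ )$ on weights that is invariant under the Weyl group, and
a highest weight vector $v_\lambda$ in each simple module $V(\lambda)$. The basic
facts on roots and weights that we use are in \cite{Hu}.

\section{Multiplication laws}\label{sec:laws}

Here $\Gamma$ is any monoid of dominant weights and $A=V(\Gamma)$. We recall the
definition of $\ms$ and attach linear forms on $A$ to its tangent vectors.

\subsection{The scheme $\ms$}
A \textbf{law} over a $\kk$-algebra $C$ is a commutative, associative,
$G$-equivariant $C$-bilinear product $m$ on $C\otimes A$ such that
$m(v_\lambda,v_\mu)=v_{\lambda+\mu}$. The scheme $\ms$ represents the functor of
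laws; see \cite[Proposition~2.10]{AB} or \cite[\S4.3]{Br13}. A law decomposes as
\[m=\sum_{\gamma\in\N S}m_\gamma,\qquad
m_\gamma\colon V(\lambda)\otimes V(\mu)\to C\otimes V(\lambda+\mu-\gamma),\]
where the target is $0$ if $\lambda+\mu-\gamma\notin\Gamma$. We say that
$m_\gamma$ has \textbf{degree} $\gamma$. The term $m_0$ is always the Cartan
product, which we write as $ab$ and use to regard $A$ as an algebra. It is the
point $X_0$ of $\ms$. The root monoid of a closed point $m$ is generated by the
$\gamma$ with $m_\gamma\ne0$.

The algebra $\kk[\ms]$ is generated by the matrix coefficients of the $m_\gamma$,
$\gamma\neq0$. The axioms of a law are homogeneous, so $\kk[\ms]$ is graded by
$\N S$, with $\kk$ in degree $0$. This grading defines the $T$-action. The
degree $\sigma$ part of the cotangent space at $X_0$ is dual to
\[\cT_\sigma:=\{\varphi\text{ of degree }\sigma\colon
m_0+\varepsilon\varphi\text{ is a law over }\kk[\varepsilon]/(\varepsilon^2)\}.\]
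With the sign convention of \cite{AB}, this is the subspace of weight $-\sigma$
in $\tg\ms$. We put
\[\Sigma(\Gamma):=\{\sigma\colon\cT_\sigma\ne0\}\subset
(\N S\cap\Z\Gamma)\setminus\{0\}.\]

\subsection{Lifting the base point}
We twist the $G$-action on the dual $A^*$, and on $\Spec A$, by a Chevalley
involution. Then $A^*=\prod_{\mu\in\Gamma}V(\mu)$, where $v_\mu$ is the linear
form ``coefficient of $v_\mu$''. An element $v=(v^\mu)$ of $A^*$ has
\textbf{depth} $\gamma$ if each $v^\mu$ has weight $\mu-\gamma$. An element of
nonzero depth that is killed by $\fn$ is zero.

The element $x_0:=(v_\mu)$ is an algebra homomorphism $A\to\kk$, and its kernel
contains no nonzero $G$-submodule. Hence the orbit map embeds the finitely
generated algebra $A$ in $\kk[G]$, and $\Spec A$ is a variety in which the orbit
of $x_0$ is open. In particular $x_0$ is a smooth point, and the derivations of
$A$ at $x_0$ form the space $\fg x_0$. Those of depth $0$ form $\ft x_0$, and
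those of depth $\gamma\ne0$ form $\kk X_{-\gamma}x_0$.

A \textbf{lift} of $\varphi\in\cT_\sigma$ is an element $v\in A^*$ of depth
$\sigma$ such that $x_0+\varepsilon v$ is a homomorphism for the law
$m_0+\varepsilon\varphi$. Explicitly,
\begin{equation}\label{eq:lift}
x_0(\varphi(a,b))=x_0(a)v(b)+v(a)x_0(b)-v(ab)\qquad(a,b\in A).
\end{equation}

\begin{lemma}\label{lem:lift}
Let $\varphi\in\cT_\sigma$.
\begin{enumerate}[(a)]
\item The lifts of $\varphi$ form a coset of $\kk X_{-\sigma}x_0$. If $0$ is a
lift, then $\varphi=0$.
\item Every lift $v$ satisfies $\fn v\subset\fg x_0$.
\item If $\varphi$ vanishes on $V(\Gamma')\otimes V(\Gamma')$ for a submonoid
$\Gamma'$, then some lift $v$ has $v^\mu=0$ for all $\mu\in\Gamma'$.
\item If a lift $v$ has $v^\mu=0$ for a set of $\mu$ spanning $\Q\Gamma$, then
$\varphi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The deformed scheme is flat over $\kk[\varepsilon]/(\varepsilon^2)$ and its
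closed fiber is smooth at $x_0$. It is therefore smooth at $x_0$, and $x_0$
extends to a section. So \eqref{eq:lift} has a solution, and the part of depth
$\sigma$ of a solution is again one. Solutions are unique up to a derivation at
$x_0$. If $0$ is a solution, then the image of $\varphi$ is a $G$-submodule of
$\ker x_0$, hence zero.

(b) For $\xi\in\fn$, the form $\xi(x_0+\varepsilon v)=\varepsilon\,\xi v$ is a
derivation at $x_0+\varepsilon v$. Thus $\xi v$ is a derivation at $x_0$.

(c) By \eqref{eq:lift}, a lift restricts to a derivation of $V(\Gamma')$ at its
base point. So it agrees on $V(\Gamma')$ with a multiple of $X_{-\sigma}x_0$,
which we subtract.

(d) The annihilator of $v_\mu$ in $\fg$ is spanned by $\fn$, by
$\ker\mu\subset\ft$ and by the $X_{-\beta}$ with $(\beta,\mu)=0$. Hence an element
of $\fg x_0$ is zero if its components vanish on a spanning set. By (b) we get
$\fn v=0$, so $v=0$.
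\end{proof}

\section{The weights of $\tg\ms$}\label{sec:weights}

Throughout this section $\Gamma$ is normal. The next theorem contains all that we
need to know about the tangent space.

\begin{theorem}\label{thm:weights}\
\begin{enumerate}[(a)]
\item The set $\Sigma(\Gamma)$ is finite, and $\dim\cT_\sigma=1$ for each
$\sigma\in\Sigma(\Gamma)$.
\item If $\sigma,\tau\in\Sigma(\Gamma)$ are distinct and $(\sigma,\tau)>0$, then
$\{\sigma,\tau\}=\{\alpha,\alpha+\beta\}$, where $\alpha,\beta$ are simple roots
forming a diagram of type $\mathsf A_2$ and $\beta\notin\Sigma(\Gamma)$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:angles}.

\subsection{Reduction to a facet}
Let $E(\Gamma)$ be the set of primitive linear forms $\delta\colon\Z\Gamma\to\Z$
that are nonnegative on $\Gamma$ and define a facet of $\Q_{\ge0}\Gamma$. The
inequalities $\delta\ge0$ cut out $\Gamma$ in $\Z\Gamma$. The sets
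\[\Sigma_\delta:=\{\sigma\in\Sigma(\Gamma)\colon\delta(\sigma)>0\}\]
cover $\Sigma(\Gamma)$, because the negative of a nonzero element of $\N S$ is
not dominant.

Fix $\delta\in E(\Gamma)$ and put $\Gamma_\delta=\Gamma\cap\ker\delta$. Choose
$\lambda\in\Gamma$ with $\delta(\lambda)=1$. (Take such an element in $\Z\Gamma$
and add a large element from the relative interior of the facet.) Let $S_\delta$
be the set of simple roots orthogonal to $\Gamma_\delta$. As $\Gamma_\delta$ spans
$\ker\delta$ over $\Q$,
\begin{equation}\label{eq:coroot}
\pair\alpha\nu=\delta(\nu)\pair\alpha\lambda
\qquad(\alpha\in S_\delta,\ \nu\in\Z\Gamma).
\end{equation}
Thus $(\gamma,\nu)=\delta(\nu)(\gamma,\lambda)$ for $\gamma\in\N S_\delta$, where
$(\gamma,\lambda)\ge0$. Taking $\nu=\gamma$ shows that
\begin{equation}\label{eq:prop}
\text{if $0\ne\gamma\in\N S_\delta\cap\Z\Gamma$, then $(\gamma,\cdot)$ is a
positive multiple of $\delta$ on $\Z\Gamma$.}
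\end{equation}
In particular $\delta$ is positive on such elements $\gamma$, and they are all
proportional.

Let $\fl\supset\ft$ be the Levi subalgebra with simple roots $S_\delta$, let
$\fl'=[\fl,\fl]$, and let $\bar\lambda$ be the restriction of $\lambda$ to
$\ft\cap\fl'$. By \eqref{eq:coroot}, each $\nu\in\Z\Gamma$ restricts to
$\delta(\nu)\bar\lambda$. Let $W$ be the simple $\fl$-module generated by
$v_\lambda$; it is the sum of the weight spaces of $V(\lambda)$ with weights in
$\lambda-\N S_\delta$. Its subspace $\fl v_\lambda=(\fl+\fb)v_\lambda$ is
$\fb$-stable. The weights of $\fl v_\lambda$ have multiplicity one and are of the
form $\lambda-\beta$, with $\beta$ zero or a positive root of $\fl$.

\begin{proposition}\label{prop:facet}
For $\sigma\in\Sigma_\delta$, the space $\cT_\sigma$ embeds in the space
$N_\sigma$ of $\fn$-invariant vectors of weight $\lambda-\sigma$ in
$V(\lambda)/\fl v_\lambda$.
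\end{proposition}

\begin{proof}
Let $\varphi\in\cT_\sigma$. For $\mu,\mu'\in\Gamma_\delta$ we have
$\delta(\mu+\mu'-\sigma)<0$, so $\varphi$ vanishes on $V(\mu)\otimes V(\mu')$. By
Lemma~\ref{lem:lift}(c), some lift $v$ vanishes on $\Gamma_\delta$. We send
$\varphi$ to the class of $v^\lambda$.

For a positive root $\beta$, the operator $X_{-\beta}$ kills all $v_\mu$ with
$\mu\in\Gamma_\delta$ if and only if it lies in $\fl$. So an element of
$\fg x_0$ that vanishes on $\Gamma_\delta$ has its $\lambda$-component in
$\fl v_\lambda$. By Lemma~\ref{lem:lift}(a) and (b), we have a well-defined linear
map to $N_\sigma$. If $v^\lambda\in\fl v_\lambda$, then
$v^\lambda=\xi v_\lambda$ for some $\xi\in\fl$ of weight $-\sigma$. The lift
$v-\xi x_0$ vanishes on $\Gamma_\delta\cup\{\lambda\}$, and $\varphi=0$ by
Lemma~\ref{lem:lift}(d).
\end{proof}

\subsection{Inner and outer weights}
We call $\sigma\in\Sigma_\delta$ \textbf{inner} for $\delta$ if
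$\sigma\in\N S_\delta$, and \textbf{outer} otherwise. For
$\alpha\in S\setminus S_\delta$, let $\fg(\alpha)\subset\fn$ be the simple
$\fl$-module with lowest weight vector $X_\alpha$.

\begin{lemma}\label{lem:outer}
Let $\sigma\in\Sigma_\delta$ be outer. Then $\dim\cT_\sigma=1$ and
$W=\fl v_\lambda$. Moreover $\sigma=\alpha+\beta$, with
$\alpha\in S\setminus S_\delta$ and $\beta$ zero or a positive root of $\fl$, and
$\sigma$ is the highest weight of $\fg(\alpha)$. In particular $\sigma$ is a root.
\end{lemma}

\begin{proof}
Let $v\in V(\lambda)$ be a weight vector representing a nonzero element of
$N_\sigma$. There is a simple root $\alpha$ with $X_\alpha v\ne0$. As
$X_\alpha v\in\fl v_\lambda$, the weight $\beta=\sigma-\alpha$ is zero or a
positive root of $\fl$. Hence $\alpha$ is the unique element of
$\supp\sigma\setminus S_\delta$, and all other simple root operators kill $v$. So
$v$ is determined by $X_\alpha v$, and $\dim N_\sigma=1$.

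Now $v$ is a highest weight vector for $\fl'$, while its weight
$(1-\delta(\sigma))\bar\lambda$ is antidominant. This weight is therefore zero,
and $\fl'v=0$. Consequently
\[\fg(\alpha)\to\fl v_\lambda\subset W,\qquad\xi\mapsto\xi v\]
is a nonzero map between the simple $\fl'$-modules $\fg(\alpha)$ and $W$, hence
an isomorphism. It adds $\lambda-\sigma$ to $T$-weights, so the highest weight of
$\fg(\alpha)$ is $\sigma$.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $\sigma\in\Sigma_\delta$ be inner. Then $\Sigma_\delta=\{\sigma\}$ and
$\dim\cT_\sigma=1$.
\end{lemma}

\begin{proof}
{\bf I}. We have $0\ne N_\sigma\subset W/\fl v_\lambda$. So $\bar\lambda\ne0$,
and by Lemma~\ref{lem:outer} all elements of $\Sigma_\delta$ are inner. They are
proportional by \eqref{eq:prop}. Let $v\in W$ be a weight vector representing a
nonzero element of $N_\sigma$. Its weight $(1-\delta(\sigma))\bar\lambda$ is not
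longer than $\bar\lambda$, so $\delta(\sigma)\le2$.

If $\delta(\sigma)=2$, this weight is antidominant and of maximal length. Then
$v$ is a lowest weight vector, and the $\fn$-stable space $\kk v+\fl v_\lambda$ is
all of $W$. So $W/\fl v_\lambda$ is a line, which gives both assertions. We may
thus assume that $\delta=1$ on all of $\Sigma_\delta$. Then
$\Sigma_\delta=\{\sigma\}$, and it remains to show that $\dim N_\sigma\le1$.

{\bf II}. Now $\sigma$ restricts to $\bar\lambda$, so it is dominant for $\fl$.
Put $J=\{\alpha\in S_\delta\colon(\alpha,\sigma)>0\}$, a subset of $\supp\sigma$.
The Levi subalgebra with simple roots $S_\delta\setminus J$ stabilizes
$\kk v_\lambda$, hence $\fl v_\lambda$, hence a complement of $\fl v_\lambda$ in
$W$. Taking representatives in this complement, we see that $N_\sigma$ is the
image of
\[K:=\{v\in W\text{ of weight }\lambda-\sigma\colon
X_\alpha v\in\fl v_\lambda\text{ for }\alpha\in J,\
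X_\alpha v=0\text{ for }\alpha\in S\setminus J\}.\]
A vector $v\in K$ is determined by the $X_\alpha v$. So $\dim K$ is at most the
number of $\alpha\in J$ for which $\sigma-\alpha$ is a positive root or zero. We
may assume that there are two of these, $\alpha_1\neq\alpha_2$. Then
$\beta_i=\sigma-\alpha_i$ is a positive root for $i=1,2$.

Suppose that $\sigma$ is not a root. Then $(\alpha_i,\beta_i)\ge0$, so $\beta_i$
is dominant for $\fl$, as $\sigma$ is. Since
$\beta_1-\beta_2=\alpha_2-\alpha_1$ is not a root, $(\beta_1,\beta_2)\le0$. Two
dominant roots of an irreducible root system have positive product, so $\beta_1$
and $\beta_2$ belong to different simple factors of $\fl'$. The equality
$\alpha_1+\beta_1=\alpha_2+\beta_2$ now forces $\beta_1=\alpha_2$ and
$\beta_2=\alpha_1$. Thus $K\subset\kk X_{-\alpha_1}X_{-\alpha_2}v_\lambda$.

Suppose that $\sigma$ is a root. Every positive root $\gamma$ of $\fl$ with
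$J\subset\supp\gamma$ satisfies $\pair\gamma\sigma\ge|J|$. Taking $\gamma=\sigma$
gives $|J|=2$, so $\dim K\le2$. For $\alpha\in S_\delta\setminus J$, the weight
$\gamma=\sigma-\alpha$ is not a root: otherwise $J\subset\supp\gamma$, whereas
\[\pair\gamma\sigma=\frac{2(\sigma,\sigma)}{(\sigma,\sigma)+(\alpha,\alpha)}<2.\]
So the nonzero vector $X_{-\sigma}v_\lambda$ lies in $K$. It maps to zero in
$N_\sigma$, whence $\dim N_\sigma\le1$.
\end{proof}

\subsection{Angles}\label{sec:angles}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Part (a) follows from the two lemmas, since outer weights are roots and each
$\delta$ has at most one inner weight.

Let $\sigma,\tau$ be as in (b). If one of them were inner for some $\delta$, then
both would lie in $\Sigma_\delta$ by \eqref{eq:prop}, contrary to
Lemma~\ref{lem:inner}. So both are roots. As $(\sigma,\tau)>0$, the difference
$\gamma=\sigma-\tau$ is a root, which we may take to be positive. Choose $\delta$
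with $\sigma\in\Sigma_\delta$ and write $\sigma=\alpha+\beta$ as in
Lemma~\ref{lem:outer}. By \eqref{eq:prop} and Lemma~\ref{lem:inner},
$\Sigma(\Gamma)$ does not meet $\N S_\delta$. Hence $\beta\notin\Sigma(\Gamma)$
and $\tau\notin\N S_\delta$. Since $\tau+\gamma=\alpha+\beta$, it follows that
$\gamma\in\N S_\delta$.

By \eqref{eq:prop}, $\gamma^\vee$ is a positive multiple of $\delta$ on
$\Z\Gamma$. So $p=\pair\gamma\sigma$ is positive, and $\delta$ is negative on the
reflected weight $\sigma-p\gamma$. By \eqref{eq:coroot}, this extremal weight of
$\fg(\alpha)$ is antidominant for $\fl$. It is therefore the lowest weight
$\alpha$. Thus $\beta=p\gamma$, which gives $p=1$, $\beta=\gamma$, $\tau=\alpha$
and $\pair\beta\alpha=-1$. From $\pair\alpha\sigma>0$ we get
$\pair\alpha\beta=-1$.

It remains to see that $\beta$ is simple. Choose $\alpha'\in S_\delta$ with
$(\alpha',\beta)>0$. Since $\delta$ is a positive multiple of $\beta^\vee$, we
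have $\delta(\beta)=-2\delta(\alpha)\ge2$. By \eqref{eq:coroot},
$\pair{(\alpha')}\beta\ge2$ and $(\alpha',\alpha)<0$. If $\beta\ne\alpha'$, the
reflection in $\alpha'$ keeps $\beta$ positive, so $\alpha'$ has coefficient at
least $2$ in $\beta$. As $\alpha\notin\supp\beta$, this gives
$\pair\alpha\beta\le-2$, a contradiction.
\end{proof}

\section{The components of $\ms$}\label{sec:components}

Let $\Gamma$ be normal. For each $\sigma\in\Sigma(\Gamma)$, choose a matrix
coefficient $y_\sigma$ of $m_\sigma$ that is nonzero on the line $\cT_\sigma$. The
$y_\sigma$ give a basis of the cotangent space at $X_0$, so they generate
$\kk[\ms]$, by induction on the degree. They define a $T$-equivariant closed
embedding
\[\ms\hookrightarrow\mathbb A^{\Sigma(\Gamma)}\simeq\tg\ms.\]
For a closed point $m$, put $\Sigma(m)=\{\sigma\colon y_\sigma(m)\ne0\}$. Every
matrix coefficient of $m_\gamma$ is a polynomial of degree $\gamma$ in the
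$y_\sigma$, so $\Sigma(m)$ generates the root monoid of $m$.

\begin{theorem}\label{thm:coord}
For every closed point $m$ of $\ms$, the set $\Sigma(m)$ is linearly independent.
Hence the root monoid of $m$ is free, and the closure of $T\cdot m$ is the
coordinate subspace $\mathbb A^{\Sigma(m)}$.
\end{theorem}

Before proving this, we note that it completes the proof of Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:main}
If $\Gamma$ is normal, then the irreducible components of $(\ms)_{\mathrm{red}}$
are coordinate subspaces of $\mathbb A^{\Sigma(\Gamma)}$.
\end{corollary}

\begin{proof}
The variety $(\ms)_{\mathrm{red}}$ is the union of its orbit closures, and there
are only finitely many coordinate subspaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coord}]
Suppose that two distinct elements of $\Sigma(m)$ have positive product. They are
then $\alpha$ and $\alpha+\beta$ as in Theorem~\ref{thm:weights}(b), so $m_\alpha$
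and $m_{\alpha+\beta}$ are nonzero. On the other hand $m_\beta=0$, because the
simple root $\beta$ is not in $\N\Sigma(\Gamma)$. This is impossible by
Proposition~\ref{prop:A2} below.

So the elements of $\Sigma(m)$ have pairwise nonpositive products. They lie in an
open half-space, and are therefore linearly independent \cite[\S10.1]{Hu}. As
characters, they define a surjection $T\to(\kk^\times)^{\Sigma(m)}$, so that
$T\cdot m$ is dense in $\mathbb A^{\Sigma(m)}$.
\end{proof}

\begin{proposition}\label{prop:A2}
Let $\alpha,\beta$ be simple roots forming a diagram of type $\mathsf A_2$, and
put $\sigma=\alpha+\beta$. If a law $m$ over $\kk$ has $m_\beta=0$ and
$m_\sigma\ne0$, then $m_\alpha=0$.
\end{proposition}

\begin{proof}
Put $C=\kk[s,t]/(s^2,t^2)$. As $m_\beta=0$, the associativity of $m$ in degrees
$\alpha$, $\sigma$ and $\alpha+\sigma$ says that
\[m_0+s\,m_\alpha+t\,m_\sigma+st\,m_{\alpha+\sigma}\]
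is a law over $C$. In particular $m_\alpha\in\cT_\alpha$ and
$m_\sigma\in\cT_\sigma$. Let $u$ and $v$ be lifts of them.

We use matrix units in the copy of $\mathfrak{sl}(3)$ with $X_\alpha=E_{12}$ and
$X_\beta=E_{23}$. By Lemma~\ref{lem:lift}(b), $E_{12}u=-hx_0$ for some $h\in\ft$,
and $E_{23}v$ is a multiple of $E_{21}x_0=E_{23}E_{31}x_0$. After changing the
lift $v$ we have $E_{23}v=0$. Since $v\ne0$, the vector $E_{12}v$ is then a
nonzero multiple of $E_{32}x_0$. Moving $m$ in its $T$-orbit rescales $v$, so we
may assume $E_{12}v=-E_{32}x_0$.

By smoothness, the point $x_0+su+tv$ over $C/(st)$ extends to a point
\[x=x_0+su+tv+st\,w\]
over $C$, and we may take $w$ of depth $\alpha+\sigma$. If $\xi\in C\otimes\fg$
and $\xi x=st\,y$, then $y$ is a derivation at $x_0$, so $y\in\fg x_0$. This
applies to $E_{23}$, where $y$ has depth $2\alpha$ and hence is zero. It also
applies to $E_{12}+sh+tE_{32}$, where $y$ has depth $\sigma$. So, for some
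$c\in\kk$, the point $x$ is killed by
\[\eta=E_{23}\qquad\text{and}\qquad\xi=E_{12}+sh+tE_{32}+st\,cE_{31}.\]
It is then also killed by
\begin{align*}
\zeta:=[\xi,\eta]-s\beta(h)\eta&=E_{13}-t\beta^\vee-st\,cE_{21},\\
[\xi,\zeta]-s\sigma(h)\zeta+2t\xi
&=st\bigl(2(h-c\alpha^\vee)+(\sigma(h)-c)\beta^\vee\bigr),
\end{align*}
where we used
$[\xi,\zeta]=s\sigma(h)E_{13}-2tE_{12}-st\,c(2\alpha^\vee+\beta^\vee)$. Thus
$2(h-c\alpha^\vee)+(\sigma(h)-c)\beta^\vee$ kills $x_0$, that is, it vanishes on
$\Z\Gamma$. Its value on $\sigma\in\Z\Gamma$ is $3(\sigma(h)-c)$. Hence
$\sigma(h)=c$, and so $hx_0=c\alpha^\vee x_0$. The lift $u+cE_{21}x_0$ of
$m_\alpha$ is now killed by $E_{12}$. Having depth $\alpha$, it is zero, and
$m_\alpha=0$.
\end{proof}

Normality can now be removed from the statement about components.

\begin{corollary}\label{cor:all}
A multiplicity-free affine variety has the same root monoid as its normalization.
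For every monoid $\Gamma$ of dominant weights, the irreducible components of
$(\ms)_{\mathrm{red}}$ are affine spaces.
\end{corollary}

\begin{proof}
Let $X$ be the variety defined by a closed point $m$ of $\ms$. The weight monoid
of its normalization is normal and contains $\Gamma$. A translate of it lies in
$\Gamma$, because the conductor contains a highest weight vector. So it is
$\widetilde\Gamma=\Z\Gamma\cap\Q_{\ge0}\Gamma$, and $m$ is the restriction of a
law $\widetilde m$ on $V(\widetilde\Gamma)$. Each $\sigma\in\Sigma(\widetilde m)$
is indecomposable in the root monoid of $\widetilde m$, so $\widetilde m_\sigma$
is a nonzero tangent vector. By Lemma~\ref{lem:lift}(c) and (d), its restriction
$m_\sigma$ is nonzero. This proves the first assertion.

The matrix coefficients of $m_\gamma$ restrict to multiples of the character
$\pm\gamma$ on $T\cdot m$. So the closure of this orbit is isomorphic to
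$\Spec\kk[\mathscr M_X]$, an affine space. Finally, the orbit of $\widetilde m$
determines that of $m$, so Theorem~\ref{thm:coord} leaves only finitely many
orbits in $\ms$.
\end{proof}

\begin{remark}
The reduced structure cannot be dropped: there are normal monoids for which $\ms$
is a nonreduced point \cite{ACF2}. Theorem~\ref{thm:coord} also shows that an
affine spherical variety is determined by its weight monoid and its root monoid,
a result of Losev \cite{Lo}.
\end{remark}

\section{Integrating tangent vectors}\label{sec:integrate}

We end with the existence statement in \cite[Theorem~1.3]{BVS}. The rest of that
theorem is contained in Theorems~\ref{thm:weights}(a) and~\ref{thm:coord}.

\begin{theorem}\label{thm:integrate}
If $\Gamma$ is free and $\sigma\in\Sigma(\Gamma)$, then some affine spherical
variety has weight monoid $\Gamma$ and root monoid $\N\sigma$.
\end{theorem}

By Theorem~\ref{thm:weights}(b), no other multiple of $\sigma$ lies in
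$\Sigma(\Gamma)$. So it suffices to find a law other than $m_0$ whose degrees lie
in $\N\sigma$. Let $F$ be the basis of $\Gamma$, so that $E(\Gamma)$ is the dual
basis. Choose $\delta$ with $\sigma\in\Sigma_\delta$, and use the notation of
Section~\ref{sec:weights} with $\lambda\in F$. Inner weights are not simple roots.
If $\sigma\notin S$, the proofs of Lemmas~\ref{lem:outer} and~\ref{lem:inner} show
that $\dim W>1$, that is, $\bar\lambda\ne0$. This holds for every choice of
$\delta$, so by \eqref{eq:coroot}:
\begin{equation}\label{eq:color}
\text{if $\sigma\in\Sigma_{\delta'}\setminus S$, then $\delta'$ is a positive
multiple of a simple coroot on $\Z\Gamma$.}
\end{equation}

\subsection{Inner weights}
Let $L$ and $L'$ be the connected subgroups with Lie algebras $\fl$ and $\fl'$,
and put $d=\delta(\sigma)\in\{1,2\}$. We use the following results of Jansou
\cite[Th\'eor\`eme~1.1, Lemme~1.4, \S1.3]{Ja}. They are stated over $\mathbb C$,
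and hold over $\kk$ because the schemes involved are defined over $\Q$.

\emph{The invariant Hilbert scheme of the $L'$-stable closed subschemes of $W$
whose coordinate ring is isomorphic, as a module, to
$\bigoplus_{j\ge0}V_{L'}(j\bar\lambda)^*$ is a reduced point or an affine line. In
none of these rings is the highest weight vector of $W^*$ nilpotent. The tangent
space at the cone $\overline{L'v_\lambda}$ is the sum of the spaces of
$(U\cap L')$-invariants of weights $0$ and $-\bar\lambda$ in $W/\fl'v_\lambda$.}

As $N_\sigma\neq0$, this scheme is a line with tangent space $N_\sigma$. A point
other than the cone gives a law $\bar m$ for $(L',\N\bar\lambda)$ that is not the
Cartan product. Proposition~\ref{prop:facet}, applied to this pair, gives
$\Sigma(\N\bar\lambda)\subset\{d\bar\lambda\}$. So the degrees of $\bar m$ are
multiples of $d\bar\lambda$.

We have $\delta'(\sigma)\le0$ for all $\delta'\ne\delta$ in $E(\Gamma)$. This
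follows from \eqref{eq:color} and \eqref{eq:coroot}, since a simple root having
positive product with $\sigma$ lies in $\supp\sigma\subset S_\delta$. For
$\mu\in\Gamma$, the simple $L$-module $V_L(\mu)$ restricts to
$V_{L'}(\delta(\mu)\bar\lambda)$. Hence the component of $\bar m$ of degree
$jd\bar\lambda$ defines maps
\[V_L(\mu)\otimes V_L(\mu')\to V_L(\mu+\mu'-j\sigma)
\qquad(jd\le\delta(\mu+\mu')),\]
where $\mu+\mu'-j\sigma\in\Gamma$. They are $L$-equivariant, because $\sigma$ is
trivial on the center of $L$, and they make $\bigoplus_{\mu\in\Gamma}V_L(\mu)$ a
commutative associative algebra. Induce this algebra from the parabolic subgroup
$LB^-$ to $G$, with the unipotent radical acting trivially. By the Borel--Weil
theorem we obtain a law on $V(\Gamma)$ with the same degrees, as required.

\subsection{Outer weights}
Let $0\ne\varphi\in\cT_\sigma$, and let $v$ be a lift that vanishes on
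$\Gamma_\delta$. We first show that $\delta(\sigma)=1$. If $\sigma\notin S$, this
holds because $(1-\delta(\sigma))\bar\lambda=0$ and $\bar\lambda\ne0$. Suppose
that $\sigma=\alpha\in S$ and $\delta(\alpha)\ge2$. Choose $\mu\in\Gamma_\delta$
not orthogonal to $\alpha$. Then $\varphi$ vanishes on $V(\mu)\otimes V(\lambda)$.
By \eqref{eq:lift}, $v$ vanishes on $(X_{-\alpha}v_\mu)v_\lambda$ but not on
$v_\mu(X_{-\alpha}v_\lambda)$. This is absurd, as these two products span the same
line.

We now project $A^*$ to $\bigoplus_{\mu\in F}V(\mu)$, so that $v\in V(\lambda)$.
Put $x=x_0+v$ and $X=\overline{Gx}$. The annihilator $\fh\subset\fg$ of
$x_0-v_\lambda$ is spanned by $\fn$, $\fl'$ and the common kernel of
$\Gamma_\delta$ in $\ft$. By Lemma~\ref{lem:outer} and its proof,
$\fh v_\lambda=W$ and $\fh v\subset W$; here we use $\delta(\lambda-\sigma)=0$.
This gives the first inequality in
\[\dim\fg x\le\dim\fg x_0=\dim\fb^-x_0\le\dim\fb^-x.\]
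The last one is semicontinuity, since the $T$-action defined by the depth
normalizes $\fb^-$ and moves $x$ to every $x_0+cv$ with $c\neq0$. Thus $B^-x$ is
dense in $X$.

After the Chevalley twist, $\kk[X]$ is therefore multiplicity-free, it is
generated by the $V(\mu)$ with $\mu\in F$, and its highest weight vectors do not
vanish at $x$. If $V(\nu)$ occurs in $V(\mu_1)\cdots V(\mu_r)$, with $\mu_i\in F$,
then $x^{\mu_1}\otimes\dots\otimes x^{\mu_r}$ has a nonzero component of weight
$\nu$. Hence
\[\nu\in\mu_1+\dots+\mu_r-\N\sigma\qquad\text{and}\qquad\delta(\nu)\ge0.\]

We claim that $\delta'(\nu)\ge0$ for the other $\delta'\in E(\Gamma)$ too. This is
clear if $\delta'(\sigma)\le0$. If $\delta'(\sigma)>0$ and $\sigma\notin S$, it
follows from \eqref{eq:color}. There remains the case $\sigma=\alpha\in S$ with
$\delta'(\alpha)=1$. Let $\lambda'\in F$ be dual to $\delta'$, and scale so that
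$v=X_{-\alpha}v_\lambda$. The lift vanishing on $\Gamma_{\delta'}$ is
$v-X_{-\alpha}x_0$, so the elements of $F$ not orthogonal to $\alpha$ are exactly
$\lambda$ and $\lambda'$. From
$2=\pair\alpha\alpha=\pair\alpha\lambda+\pair\alpha{\lambda'}$ we see that both
terms equal $1$, and then
\[\exp(-X_{-\alpha})\,x=x_0-X_{-\alpha}v_{\lambda'}.\]
So $X$ is also the variety constructed from $\delta'$, which proves the claim.

Thus $X$ has weight monoid $\Gamma$, and its degrees lie in $\N\sigma$. If its law
were $m_0$, then $X$ would equal $\overline{Gx_0}$. This variety is stable under
the $T$-action defined by the depth, so it would contain the line $x_0+\kk v$,
and we would have $v\in\fg x_0$. This contradicts $\varphi\ne0$, by
Lemma~\ref{lem:lift}(a) and (d), and proves Theorem~\ref{thm:integrate}. \qed

\end{document}
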